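\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
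\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\gLie}{\mathfrak g}
\newcommand{\lLie}{\mathfrak l}
\newcommand{\pLie}{\mathfrak p}
\newcommand{\tLie}{\mathfrak t}
\newcommand{\Alc}{\mathcal A}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Loop}{\mathcal L}
\newcommand{\sr}{\mathrm{SR}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{The Isoholonomic Problem on Compact Homogeneous Spaces: Exact Vertical Distances and Grassmannian Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isoholonomic problem asks for the shortest loop with a given holonomy. We solve it for the canonical connection on $G\to G/L$, where $(G,L)$ is any compact two-step Lie pair. For simply connected $G$ and every $Z$ in a closed alcove of $L$, we prove
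\[
 d_{\sr}(e,\exp Z)^2=\max_{(\xi,X)}\bigl(|X|^2-|\xi-Z|^2\bigr).
\]
The maximum is locally finite, and the pairs $(\xi,X)$ are selected by the equality of two Morse indices, both computed from roots. For almost every holonomy this equality characterizes the shortest loops, and every locally shortest geodesic loop is globally shortest. For general $G$ the same results hold in each homotopy class. We also solve Montgomery's problem for the Stiefel bundle in every codimension. The shortest loop of $m$-planes in $\C^{m+q}$ whose holonomy has phases $0\le\theta_1\le\cdots\le\theta_m<2\pi$ has squared length
\[
 \sum_{i\le j,\ i\equiv j\ (\mathrm{mod}\ q)}\theta_i(2\pi-\theta_j).
\]
We construct minimizing loops explicitly and obtain the real and quaternionic formulas as well.
\end{abstract}

\section{Introduction and main results}
\label{Sec1}

Consider a principal bundle with a connection over a Riemannian manifold. The isoholonomic problem, formulated by Montgomery \cite{Montgomery1990}, is to find the shortest based loop with a prescribed holonomy. It is a nonabelian form of the isoperimetric problem. The least length is the Carnot--Carath\'eodory distance between two points of one fiber. See the monographs \cite{AgrachevBarilariBoscain2020,Montgomery2002}. For the Stiefel bundle over a Grassmannian, this length measures the time needed to perform a holonomic quantum gate at bounded speed.

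On a homogeneous bundle the geodesics are products of two exponentials, so the differential equations are not the difficulty. A given holonomy is usually produced by infinitely many families of geodesics, and one has to decide which of them is shortest. Montgomery left the boundary value problem for the Stiefel bundle open.

Exact answers are known in low dimension and in large codimension. Boscain and Rossi computed the distance on $\SU(2)$ \cite{BoscainRossi2008}. Albertini, D'Alessandro, and Sheller treated vertical endpoints in $\SU(3)$ by solving an integer optimization problem \cite{AlbertiniDAlessandroSheller2020}. For $m$-planes in $\C^{m+q}$ with $q\ge m$, Tanimura, Nakahara, and Hayashi constructed a geodesic loop with any given holonomy \cite{TanimuraNakaharaHayashi2005}. S\"onnerborn proved that a loop whose holonomy has phases $\theta_j\in[0,2\pi)$ satisfies
\begin{equation}\label{eq1.1}
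 \mathrm{length}^2\ge\sum_{j=1}^m\theta_j(2\pi-\theta_j),
\end{equation}
and that equality can be attained if at most $q$ phases are nonzero \cite{Sonnerborn2024,Sonnerborn2025}. These constructions use a separate auxiliary dimension for each nonzero phase.

Bauer, Han, and Yang studied general compact Lie pairs. They expressed the distance as a minimum over all geodesics with the given endpoint \cite{BauerHanYang2026a} and compared it with the distance on the nilpotent tangent group \cite[Theorem~1.1]{BauerHanYang2026b}. They reduced the vertical tangent distance to the minimization of a weighted singular-value functional, which goes back to Brockett \cite{Brockett1982}, and evaluated it for several block subgroups of $\SU(N)$. This gives the leading asymptotics of the isoholonomic problem as the holonomy tends to the identity.

Our aim is to determine the least length exactly, for every holonomy. For an arbitrary compact pair we identify the minimizing geodesics by a count of root hyperplanes, and we show that the squared vertical distance is piecewise quadratic. For the Stiefel bundles we obtain a closed formula in all dimensions and codimensions.

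Throughout, $L$ is a closed connected subgroup of a compact connected Lie group $G$, and $\gLie$ carries an invariant inner product. Let $\pLie$ be the orthogonal complement of $\lLie$, and let $\pr:\gLie\to\lLie$ be the orthogonal projection. We assume the two-step condition
\begin{equation}\label{eq1.2}
 \gLie=\pLie+[\pLie,\pLie].
\end{equation}
It holds whenever $\pLie$ generates $\gLie$ \cite[Section~2]{BauerHanYang2026a}, in particular when $G$ is simple and $L\ne G$. A curve $\gamma$ in $G$ is horizontal if $\gamma^{-1}\dot\gamma\in\pLie$. This defines the canonical connection on $G\to G/L$ and a Carnot--Carath\'eodory distance $d_{\sr}$ on $G$. For $y\in L$, the number $d_{\sr}(e,y)$ is the least length of a loop in $G/L$ with holonomy $y$. The normal geodesics from $e$ are
\begin{equation}\label{eq1.3}
 \gamma_X(t)=\exp(tX)\exp(-t\pr X),\qquad X\in\gLie,\quad 0\le t\le1.
\end{equation}

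Choose a maximal torus $T\subset L$ with Lie algebra $\tLie$. Roots and weights are regarded as real linear forms on $\tLie$. The \emph{walls} are the hyperplanes $\{\alpha=2\pi n\}$, where $\alpha$ is a root of $L$ and $n\in\Z$. Fix an alcove $\Alc$, that is, a component of the complement of the walls, with $0\in\overline\Alc$. Every element of $L$ is conjugate in $L$ to $\exp Z$ with $Z$ in a fixed bounded subset of $\overline\Alc$, and $d_{\sr}(e,\cdot)$ is invariant under this conjugation. Let $\mathcal V$ be the set of $\xi\in\tLie$ for which the weights $\beta$ of $T$ on $\gLie_\C$ with $\beta(\xi)\in2\pi\Z$ span $\tLie^*$. It is a finite union of lattices.

We need two counting functions. For $\xi\in\tLie$, let $N_L(\xi)$ be the number of walls that strictly separate $\xi$ from $\Alc$. For $X\in\gLie$, list the eigenvalues of $\ad_X$ on $\gLie_\C$ with multiplicity as $i\omega_j$, and put
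\[
 N_G(X)=\#\{(j,n):n\in\Z,\ 0<2\pi n<\omega_j\}.
\]
We call $(\xi,X)\in\mathcal V\times\gLie$ a \emph{geodesic pair over} $Z\in\Alc$ if
\[
 \exp X=\exp\xi,\qquad \pr X=\xi-Z.
\]
In this case $\gamma_X$ joins $e$ to $\exp Z$ and has squared length $|X|^2-|\xi-Z|^2$. A geodesic pair is \emph{balanced} if
\begin{equation}\label{eq1.4}
 N_G(X)=N_L(\xi).
\end{equation}
Let $\mathcal B$ be the set of balanced pairs over all points of $\Alc$.

Our first theorem gives the distance to every point of $L$.

\begin{theorem}
\label{Thm1.1}
Let $G$ be simply connected. For every $Z\in\overline\Alc$,
\begin{equation}\label{eq1.5}
 d_{\sr}(e,\exp Z)^2=\max_{(\xi,X)\in\mathcal B}\bigl(|X|^2-|\xi-Z|^2\bigr).
\end{equation}
On each bounded subset of $\overline\Alc$, the maximum can be restricted to finitely many pairs. In particular, $Z\mapsto d_{\sr}(e,\exp Z)^2+|Z|^2$ is convex and piecewise affine on $\overline\Alc$.
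\end{theorem}

The left-hand side of \eqref{eq1.5} is defined as a minimum, whereas the right-hand side is a maximum. Each balanced pair therefore gives a sharp isoperimetric inequality for all loops in $G/L$, and finitely many such inequalities form a complete list.

The second theorem identifies the minimizers. It allows one to test a geodesic without comparing it with any other.

\begin{theorem}
\label{Thm1.2}
Let $G$ be simply connected. Every normal geodesic from $e$ to $\exp Z$, $Z\in\Alc$, equals $\gamma_X$ for a geodesic pair $(\xi,X)$ over $Z$. If the pair is balanced, then $\gamma_X$ is minimizing. Moreover, there is a Lebesgue null set $\mathcal N\subset\tLie$ such that the following are equivalent for every geodesic pair over a point of $\Alc\setminus\mathcal N$.
\begin{enumerate}
\item The curve $\gamma_X$ minimizes the energy among all horizontal curves with the same endpoints.
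\item It minimizes the energy among those of these curves that are sufficiently close to it in $H^1$.
\item $N_G(X)=N_L(\xi)$.
\end{enumerate}
\end{theorem}

If $G$ is not simply connected, both theorems hold in each homotopy class of curves, and one then minimizes over the classes. See Theorem~\ref{Thm3.5}.

We now turn to the Stiefel bundles. Let $\F\in\{\R,\C,\HH\}$ and $m,q\ge1$. We identify an $m$-plane in $\F^{m+q}$ with its orthogonal projection $P$, and give a curve of planes the squared speed $\frac12\operatorname{Re}\Tr\dot P^2$. Parallel transport in the tautological bundle assigns to a based loop a holonomy $\Gamma$ in $\mathrm O(m)$, $\U(m)$, or $\mathrm{Sp}(m)$. Let $\ell_q(\Gamma)$ be the least length of a loop with holonomy $\Gamma$.

\begin{theorem}
\label{Thm1.3}
Let $\F=\C$ or $\F=\R$, and let $\Gamma$ have the eigenvalues $e^{i\theta_j}$, where $0\le\theta_1\le\cdots\le\theta_m<2\pi$. For every $q\ge1$,
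\begin{equation}\label{eq1.6}
 \ell_q(\Gamma)^2
 =\sum_{\substack{1\le i\le j\le m\\ i\equiv j\ (\mathrm{mod}\ q)}}\theta_i(2\pi-\theta_j).
\end{equation}
For $\F=\HH$, the number $\ell_q(\Gamma)^2$ is one half of the same sum, formed with the $2m$ phases of $\Gamma\in\mathrm{Sp}(m)\subset\U(2m)$ and with $2q$ in place of $q$. In each case the minimum is attained by an explicit loop.
\end{theorem}

The terms with $i=j$ in \eqref{eq1.6} form the bound \eqref{eq1.1}. The remaining terms give the exact cost of having too few auxiliary dimensions. For example, the holonomy $-I_m$ requires length $\pi\sqrt m$ if $q\ge m$, and length $\pi\sqrt{m(m+1)/2}$ if $q=1$. The real case with $q=1$ is the problem for the Levi-Civita connection of the unit sphere $S^m$. A holonomy in $\mathrm{SO}(m)$ with rotation angles $\pi\ge\vartheta_1\ge\vartheta_2\ge\cdots\ge0$ has least squared length
\begin{equation}\label{eq1.7}
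 \sum_{j=1}^{\lfloor m/2\rfloor}\vartheta_j(4\pi j-\vartheta_j).
\end{equation}
For $m=2$ this is the expression in the isoperimetric inequality on $S^2$.

The proofs of Theorems~\ref{Thm1.1} and \ref{Thm1.2} start from the observation that a horizontal curve maps a path space of $L$ into a path space of $G$ and raises all energies by its own energy. We apply this map to the cycles of Bott and Samelson \cite{BottSamelson1958} and use Bott's Morse theory of compact groups \cite{Bott1956}, in the gauge theoretic form of Terng \cite{Terng1989}. Related ideas appear in the theory of moment polytopes. Berenstein and Sjamaar described projections of adjoint orbits by Schubert calculus \cite{BerensteinSjamaar2000}, and equalities of dimensions analogous to \eqref{eq1.4} select the facets in \cite{Ressayre2010,VergneWalter2014}. Convexity theorems for loop groups are proved in \cite{AtiyahPressley1983,Holden2015}, and the tensor cone of an affine Lie algebra is determined in \cite{Ressayre2017}. We do not use these convexity results. Theorem~\ref{Thm1.3} has a separate elementary proof, based on eigenvalue interlacing.

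Formula \eqref{eq1.5} also has consequences for the tangent group and the heat kernel. The vertical coefficient of \cite{BauerHanYang2026a,BauerHanYang2026b} is a maximum of finitely many linear forms on each Weyl chamber, and the logarithmic heat kernel rate is determined on all of $L$.

Section~\ref{Sec2} describes the vertical geodesics and the Morse theory that we need. Section~\ref{Sec3} proves Theorems~\ref{Thm1.1} and \ref{Thm1.2}. Section~\ref{Sec4} proves Theorem~\ref{Thm1.3}, evaluates \eqref{eq1.5} for tori, and derives the consequences just mentioned.

\section{Vertical geodesics and loop group orbits}
\label{Sec2}

We begin by parametrizing the geodesics that end in $L$. We then introduce the path spaces on which the two sides of \eqref{eq1.4} occur as Morse indices.

\subsection{Geodesic pairs}

Curves are of class $H^1$ and are defined on $[0,1]$. The energy of $\gamma$ is $E(\gamma)=\int_0^1|\gamma^{-1}\dot\gamma|^2\,\mathrm dt$. We use two standard facts. On a complete sub-Riemannian manifold of step two, any two points are joined by an energy minimizer, and every minimizer is a normal geodesic, by the Goh condition \cite[Chapters~3 and~12]{AgrachevBarilariBoscain2020}. On $G$ and on its universal cover $\widetilde G$, the normal geodesics from $e$ are the curves \eqref{eq1.3}. See \cite[Chapter~11]{Montgomery2002} and \cite[Section~3]{BauerHanYang2026a}. Their energy is $E(\gamma_X)=|X|^2-|\pr X|^2$.

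Let $Z\in\tLie$, and let $\gamma$ be a horizontal curve from $e$ to $\exp Z$. Then
\[
 g_\gamma(t)=\gamma(t)\exp(-tZ)
\]
is a based loop in $G$. Its class $\nu\in\pi_1(G)$ will be called the class of $\gamma$. Let $f_\nu(Z)$ be the least energy of a curve of class $\nu$. If $\nu$ is viewed as a central element of $\widetilde G$, then $f_\nu(Z)$ is the squared distance from $e$ to $\nu\exp Z$ in $\widetilde G$. Hence $f_\nu$ is continuous, its values are attained by normal geodesics, and
\begin{equation}\label{eq2.1}
 d_{\sr}(e,\exp Z)^2=\min_{\nu\in\pi_1(G)}f_\nu(Z).
\end{equation}
The class of a geodesic pair $(\xi,X)$ is that of $\gamma_X$. The corresponding loop is $\exp(tX)\exp(-t\xi)$.

An element of $\lLie$ that commutes with $\pLie$ is orthogonal to $\pLie+[\pLie,\pLie]$. By \eqref{eq1.2}, the action of $\lLie$ on $\pLie$ is therefore faithful. In particular, the weights of $T$ on $\gLie_\C$ span $\tLie^*$.

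\begin{lemma}
\label{Lem2.1}
Let $Z\in\Alc$. Every normal geodesic from $e$ to $\exp Z$ equals $\gamma_X$ for a geodesic pair $(\xi,X)$ over $Z$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_{X_0}(1)=\exp Z$, and put $A=\pr X_0$. The element $s=\exp X_0=\exp Z\exp A$ lies in $L$ and fixes $X_0$. Since $\pr$ is $L$-equivariant, $s$ fixes $A$, and hence so does $\exp Z$. As $Z$ lies on no wall, this gives $A\in\tLie$. Thus $s=\exp\xi_0$ with $\xi_0=Z+A$.

Let $S$ be the set of weights $\beta$ with $\beta(\xi_0)\in2\pi\Z$. The vector $X_0$ lies in the sum of the corresponding weight spaces. Choose weights $\beta_1,\ldots,\beta_k$ that form a basis of $\tLie^*$ modulo the span of $S$. There is $\zeta\in\tLie$, annihilated by $S$, such that $\beta_j(\xi_0+\zeta)\in2\pi\Z$ for all $j$. Then $\xi=\xi_0+\zeta$ lies in $\mathcal V$, and $\zeta$ commutes with $X_0$ and $A$. For $X=X_0+\zeta$ we obtain $\exp X=\exp\xi$, $\pr X=\xi-Z$, and $\gamma_X=\gamma_{X_0}$.
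\end{proof}

For $\xi\in\tLie$, put $M_\xi=\{X\in\gLie:\exp X=\exp\xi\}$. The conjugacy class of $\exp\xi$ meets a maximal torus of $G$ in a finite set, whose logarithms form a closed discrete set. Moreover, two conjugate elements of $M_\xi$ are conjugate under the centralizer of $\exp\xi$. Hence $M_\xi$ is a locally finite union of orbits of this centralizer. In particular, $|X|$ takes only finitely many values on a bounded subset of $M_\xi$.

\begin{lemma}
\label{Lem2.2}
There is a null set $\mathcal N\subset\tLie$ with the following property. If $(\xi,X)$ is a geodesic pair over $Z_0\in\Alc\setminus\mathcal N$, then there is a smooth map $Z\mapsto X(Z)$, defined near $Z_0$ in $\tLie$, such that $X(Z_0)=X$ and $(\xi,X(Z))$ is a geodesic pair over $Z$.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathcal V$. Let $L_\xi$ be the identity component of the centralizer of $\exp\xi$ in $L$, and let $\lLie_\xi$ be its Lie algebra. The map $\pr:M_\xi\to\lLie_\xi$ is smooth and $L_\xi$-equivariant. By Sard's theorem, its critical values form an invariant null set $C_\xi\subset\lLie_\xi$. Since $T$ is a maximal torus of $L_\xi$, Weyl's integration formula shows that $C_\xi\cap\tLie$ is null in $\tLie$. Let $\mathcal N$ be the union of the countably many sets $\xi-(C_\xi\cap\tLie)$. If $Z_0\notin\mathcal N$, then $\pr:M_\xi\to\lLie_\xi$ is a submersion at $X$. A local section through $X$, evaluated at $\xi-Z$, gives $X(Z)$.
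\end{proof}

\subsection{The gauge action and the energy}

The loop group $\Loop G=H^1(\R/\Z;G)$ acts on $L^2([0,1];\gLie)$ by the affine isometries
\[
 k\cdot a=\Ad_ka+\dot kk^{-1}.
\]
We regard elements of $\gLie$ as constant functions and write $\norm{\cdot}$ for the $L^2$ norm. Let $h_a$ solve $\dot h_ah_a^{-1}=a$, $h_a(0)=e$, and put $\hol(a)=h_a(1)$. Then $h_{k\cdot a}=kh_ak(0)^{-1}$. For $\xi\in\tLie$, the orbit
\[
 \Orb_G(\xi)=\Loop G\cdot\xi
\]
is therefore the preimage of the conjugacy class of $\exp\xi$ under the submersion $\hol$. The map $a\mapsto h_a$ identifies it with the Hilbert manifold of paths from $e$ to this conjugacy class, and $\mathcal E(a)=\norm a^2$ becomes the Riemannian energy. It satisfies the Palais--Smale condition. The orbit map $\Loop G\to\Orb_G(\xi)$ is a submersion, and the tangent space at $a$ consists of the vectors
\[
 D_a\eta=\dot\eta-[a,\eta],\qquad \eta\in H^1(\R/\Z;\gLie).
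\]
We refer to \cite{PalaisTerng1988,Terng1989} for these facts. We define $\Loop L$ and $\Orb_L(\xi)\subset\Orb_G(\xi)$ in the same way.

The following identity connects these orbits with the horizontal curves. If $\gamma$ is horizontal from $e$ to $\exp Z$, then $g_\gamma^{-1}\dot g_\gamma=\Ad_{\exp(tZ)}(\gamma^{-1}\dot\gamma)-Z$, and the first term takes values in $\pLie$. Hence
\begin{equation}\label{eq2.2}
 \norm{g_\gamma\cdot b}^2=E(\gamma)+\norm{b-Z}^2
 \qquad\bigl(b\in L^2([0,1];\lLie)\bigr).
\end{equation}

We also need a second variation. Let $a_\varepsilon=\exp(\varepsilon\eta)\cdot a$ and $Y'\in\gLie$. Then $\partial_\varepsilon a_\varepsilon=D_{a_\varepsilon}\eta$, and invariance of the inner product gives
\begin{equation}\label{eq2.3}
 \partial_\varepsilon\norm{a_\varepsilon-Y'}^2=2\ip{a_\varepsilon-Y'}{D_{Y'}\eta}.
\end{equation}
If $a=Y$ is a constant commuting with $Y'$, the right-hand side vanishes at $\varepsilon=0$. Differentiating again, we get
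\begin{equation}\label{eq2.4}
 \norm{\exp(\varepsilon\eta)\cdot Y-Y'}^2
 =|Y-Y'|^2+\varepsilon^2\ip{D_Y\eta}{D_{Y'}\eta}+O(\varepsilon^3).
\end{equation}
The Hermitian extension of this quadratic form is diagonal on the modes $\eta=e^{2\pi int}W$, where $n\in\Z$ and $W\in\gLie_\C$ satisfies $[Y,W]=i\omega W$ and $[Y',W]=i\omega'W$. On such a mode,
\begin{equation}\label{eq2.5}
 \ip{D_Y\eta}{D_{Y'}\eta}=(2\pi n-\omega)(2\pi n-\omega')|W|^2.
\end{equation}
It is negative exactly when $2\pi n$ lies strictly between $\omega$ and $\omega'$.

Homology is taken with coefficients in $\Z/2$. The next lemma is a form of Bott's theorem that the energy is a perfect Morse function \cite{Bott1956}.

\begin{lemma}
\label{Lem2.3}
Every constant $X\in\Orb_G(\xi)$ is a critical point of $\mathcal E$ of index $2N_G(X)$. Let $\Sigma$ be a closed manifold of this dimension, and let $\varphi:\Sigma\to\Orb_G(\xi)$ be smooth. Suppose that $\mathcal E\circ\varphi$ attains its maximum at a single point $o$, that this maximum is nondegenerate, and that $\varphi(o)=X$. Then the class $\varphi_*[\Sigma]\in H_*(\Orb_G(\xi))$ has no representative in $\{\mathcal E<|X|^2\}$.
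\end{lemma}

\begin{proof}
Write $\Orb=\Orb_G(\xi)$ and $\Orb^c=\{\mathcal E\le c\}$. By \eqref{eq2.3} with $Y'=0$, the critical points are the constants in $\Orb$. They form a locally finite union of adjoint orbits. Apply \eqref{eq2.4} and \eqref{eq2.5} with $Y=X$ and $Y'=0$. The eigenvalues of the Hessian on the tangent space are $4\pi n/(2\pi n-\omega_j)$, where $2\pi n\ne\omega_j$. They accumulate only at $2$, and exactly $2N_G(X)$ of them are negative. The kernel corresponds to $n=0$ and is the tangent space of the adjoint orbit. Thus $\mathcal E$ is a Morse--Bott function with even indices.

Put $c=|X|^2$ and $d=\dim\Sigma$. Suppose that $\varphi_*[\Sigma]$ has a representative in $\Orb^{c-\varepsilon}$, where we may take $\varepsilon>0$ as small as we wish. Let $S\subset\Orb^{c+\varepsilon}$ be the stable disc bundle of the critical manifold through $X$. It is closed, has codimension $d$, and lies in $\{\mathcal E\ge c\}$. Hence $\varphi^{-1}(S)=\{o\}$. The Hessian of $\mathcal E$ is nonnegative on $T_XS$, and its pullback to $T_o\Sigma$ is negative definite. The intersection is therefore transverse, and the intersection number modulo two is one. It follows that $\varphi_*[\Sigma]$ is nonzero in $H_d(\Orb^{c+\varepsilon},\Orb^{c-\varepsilon})$.

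Adjoint orbits have homology only in even degrees. Since all indices are even, the same is true of $H_*(\Orb,\Orb^{c+\varepsilon})$. The exact sequence of the triple shows that
\[
 H_d(\Orb^{c+\varepsilon},\Orb^{c-\varepsilon})\longrightarrow H_d(\Orb,\Orb^{c-\varepsilon})
\]
is injective. But the image of $\varphi_*[\Sigma]$ is zero by assumption, which is a contradiction.
\end{proof}

\section{The exact vertical distance}
\label{Sec3}

The proof has three steps. We first construct a homology class in $\Orb_L(\xi)$ that is adapted to all points of the alcove at once. We use it to show that each balanced pair gives a lower bound. A second variation argument then shows that minimizers over almost every point are balanced.

\subsection{Bott--Samelson cycles}

The cycles below are those of \cite{BottSamelson1958}. We give the construction because we need to know that their class does not depend on $Z$.

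\begin{proposition}
\label{Prop3.1}
Let $\xi\in\tLie$. For every $Z\in\Alc$ there are a closed connected manifold $\Sigma_Z$ of dimension $2N_L(\xi)$, a point $o\in\Sigma_Z$, and a smooth map $b_Z:\Sigma_Z\to\Orb_L(\xi)$ with $b_Z(o)=\xi$, such that the following hold.
\begin{enumerate}
\item The function $\norm{b_Z-Z}^2$ has maximum $|\xi-Z|^2$. This maximum is attained only at $o$ and is nondegenerate.
\item The class $(b_Z)_*[\Sigma_Z]\in H_*(\Orb_L(\xi))$ is independent of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $N_L(\xi)=0$, take $\Sigma_Z$ to be a point. Assume from now on that $N_L(\xi)>0$.

For $p\in\tLie$, let $L_p$ be the identity component of the centralizer of $\exp p$ in $L$. Its roots are the $\alpha$ with $\alpha(p)\in2\pi\Z$. The loops
\[
 t\longmapsto\exp(tp)\,y\,\exp(-tp),\qquad y\in L_p,
\]
form a compact connected subgroup $K_p\subset\Loop L$, which contains $T$ and fixes $p$. To a wall $w=\{\alpha=2\pi n\}$ associate the real plane $\mathfrak m_w$ spanned by the real and imaginary parts of $e^{2\pi int}W_\alpha$, where $W_\alpha\in\lLie_\C$ is a root vector. The Lie algebra of $K_p$ is
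\begin{equation}\label{eq3.1}
 \tLie\oplus\bigoplus_{w\ni p}\mathfrak m_w.
\end{equation}

Let $p_1,\ldots,p_r$ be the successive points at which the open segment from $Z$ to $\xi$ meets a wall, and put $p_0=Z$ and $p_{r+1}=\xi$. Each wall counted by $N_L(\xi)$ contains exactly one of $p_1,\ldots,p_r$, and no other wall contains any of them. Define
\[
 \Sigma_Z=K_{p_1}\times_T\cdots\times_TK_{p_r}/T,
 \qquad
 b_Z[k_1,\ldots,k_r]=(k_1\cdots k_r)\cdot\xi,
\]
and let $o=[e,\ldots,e]$. By \eqref{eq3.1}, $T_o\Sigma_Z$ is the sum of the planes $\mathfrak m_w$ over the separating walls. Thus $\dim\Sigma_Z=2N_L(\xi)$. The differential of $b_Z$ at $o$ is $\eta\mapsto D_\xi\eta$. It is injective because $\xi$ lies on none of these walls.

To prove the first assertion, consider the polygon with vertices $v_0=Z$ and $v_j=(k_1\cdots k_{j-1})\cdot p_j$ for $1\le j\le r+1$. Since $k_j$ fixes $p_j$ and the action is isometric, $\norm{v_{j+1}-v_j}=|p_{j+1}-p_j|$. Hence
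\[
 \norm{b_Z[k_1,\ldots,k_r]-Z}\le\sum_{j=0}^r|p_{j+1}-p_j|=|\xi-Z|.
\]
If equality holds, the polygon is straight. As $v_1=p_1$, it follows that $v_j=p_j$ for all $j$. Then $k_1$ fixes both $p_1$ and $p_2$, so $k_1(0)\in L_{p_1}$ centralizes $p_2-p_1$. No root of $L_{p_1}$ vanishes on this vector, because no wall contains $Z$. Therefore $k_1\in T$. Since $T$ fixes $\tLie$ pointwise, the same argument applies to $k_2,\ldots,k_r$ in turn. Thus equality holds only at $o$.

By \eqref{eq2.4}, the point $\xi$ is critical for $\norm{\,\cdot-Z}^2$ on $\Orb_L(\xi)$. The Hessian of $\norm{b_Z-Z}^2$ at $o$ is therefore $2\ip{D_\xi\eta}{D_Z\eta}$. By \eqref{eq2.5}, it is negative definite on $T_o\Sigma_Z$.

For the second assertion, it suffices to show that the class is locally constant. Let $Z'$ be close to $Z$. The segment from $Z'$ to $\xi$ crosses the same walls. Its crossing points fall into $r$ consecutive groups, and the walls crossed in the $j$-th group are those through $p_j$. By \eqref{eq3.1}, $K_{p'}\subset K_{p_j}$ for each point $p'$ of that group. Multiplying the factors within each group defines a smooth map
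\[
 \mu:\Sigma_{Z'}\longrightarrow\Sigma_Z,\qquad b_{Z'}=b_Z\circ\mu.
\]
By the first assertion, $b_{Z'}$ takes the value $\xi$ only at $o$. Hence $\mu^{-1}(o)=\{o\}$. The differential of $\mu$ at $o$ is injective, since that of $b_{Z'}$ is, and the two manifolds have the same dimension. Thus $\mu$ has degree one modulo two, and the two classes agree.
\end{proof}

\subsection{The lower bound from a balanced pair}

\begin{proposition}
\label{Prop3.2}
Every geodesic pair $(\xi,X)$ satisfies $N_G(X)\ge N_L(\xi)$. If the pair is balanced and has class $\nu$, then
\begin{equation}\label{eq3.2}
 f_\nu(Z)\ge|X|^2-|\xi-Z|^2\qquad(Z\in\overline\Alc).
\end{equation}
In particular, $\gamma_X$ then minimizes the energy in its class.
\end{proposition}

\begin{proof}
Let the pair lie over $Z_0$, and put $g_0(t)=\exp(tX)\exp(-t\xi)$. This is the loop of $\gamma_X$, and $g_0\cdot\xi=X$. Consider
\[
 \varphi=g_0\cdot b_{Z_0}:\Sigma_{Z_0}\longrightarrow\Orb_G(\xi).
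\]
By \eqref{eq2.2}, $\mathcal E\circ\varphi=E(\gamma_X)+\norm{b_{Z_0}-Z_0}^2$. By Proposition~\ref{Prop3.1}, this function attains its maximum only at $o$, the maximum is nondegenerate, and $\varphi(o)=X$. The index of $\mathcal E$ at $X$ is therefore at least $\dim\Sigma_{Z_0}$. This proves $N_G(X)\ge N_L(\xi)$.

Suppose that equality holds. Then Lemma~\ref{Lem2.3} applies to $\varphi$. Let $Z\in\Alc$, and let $\gamma$ be any horizontal curve of class $\nu$ from $e$ to $\exp Z$. The loops $g_\gamma$ and $g_0$ lie in the same component of $\Loop G$, so they induce the same map on $H_*(\Orb_G(\xi))$. By the second part of Proposition~\ref{Prop3.1}, the cycle $g_\gamma\cdot b_Z$ is homologous to $\varphi$. Lemma~\ref{Lem2.3} and \eqref{eq2.2} now give
\[
 |X|^2\le\max_{\Sigma_Z}\norm{g_\gamma\cdot b_Z}^2=E(\gamma)+|\xi-Z|^2.
\]
This proves \eqref{eq3.2} on $\Alc$, and continuity extends it to $\overline\Alc$. At $Z=Z_0$, the right-hand side of \eqref{eq3.2} equals $E(\gamma_X)$.
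\end{proof}

\subsection{Local minimizers are balanced}

\begin{proposition}
\label{Prop3.3}
Let $(\xi,X)$ be a geodesic pair over $Z_0\in\Alc\setminus\mathcal N$, with $\mathcal N$ as in Lemma~\ref{Lem2.2}. Suppose that $\gamma_X$ minimizes the energy among the horizontal curves with the same endpoints in some $H^1$-neighborhood. Then the pair is balanced.
\end{proposition}

\begin{proof}
We split the energy on $\Orb_G(\xi)$ into a part of index $2N_L(\xi)$ and a part controlled by the horizontal energy.

We first put elements of $L^2([0,1];\lLie)$ near $Z_0$ into normal form. Since $Z_0$ lies on no wall, the map $(Y,z)\mapsto\exp Y\exp z\exp(-Y)$ from $(\lLie\cap\tLie^\perp)\times\tLie$ to $L$ is a local diffeomorphism at $(0,Z_0)$. For $b$ near $Z_0$, let $(Y(b),z(b))$ be the coordinates of $\hol(b)$, and put
\[
 k_b(t)=h_b(t)\exp Y(b)\exp(-tz(b)).
\]
Then $k_b\in\Loop L$ and $z(b)$ depend smoothly on $b$, and
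\[
 b=k_b\cdot z(b),\qquad k_{Z_0}=e.
\]
Moreover, $z(k\cdot Z)=Z$ for $Z\in\tLie$ near $Z_0$ and $k\in\Loop L$ near $e$.

Define
\[
 \Psi(b)=\norm{\xi-b}^2-|\xi-z(b)|^2.
\]
For $Z\in\Alc$, Fourier expansion shows that $L^2([0,1];\lLie)$ is the direct sum of $\tLie$ and the range of $D_Z$ on $H^1(\R/\Z;\lLie)$. The function $\Psi$ vanishes on $\tLie$. For $Z$ near $Z_0$, formula \eqref{eq2.4} gives
\[
 \Psi(\exp(\varepsilon\eta)\cdot Z)=\varepsilon^2\ip{D_Z\eta}{D_\xi\eta}+O(\varepsilon^3).
\]
Thus every $Z\in\tLie$ near $Z_0$ is a critical point of $\Psi$, and $\tLie$ lies in the kernel of the Hessian at $Z_0$. By \eqref{eq2.5}, this Hessian has index $2N_L(\xi)$.

Next let $g\in\Loop G$ be close to $g_0(t)=\exp(tX)\exp(-t\xi)$. Write
\[
 g^{-1}\cdot0=-g^{-1}\dot g=b(g)+v(g),
\]
where $b(g)$ takes values in $\lLie$ and $v(g)$ in $\pLie$. Then $b(g_0)=Z_0$. Put $k=k_{b(g)}$ and $\zeta(g)=z(b(g))$. We have $(gk)^{-1}\cdot0=\zeta(g)+\Ad_{k^{-1}}v(g)$. Consequently,
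\[
 \gamma^g(t)=(gk)(0)^{-1}\,(gk)(t)\,\exp(t\zeta(g))
\]
is a horizontal curve from $e$ to $\exp\zeta(g)$ with energy $\norm{v(g)}^2$. It depends continuously on $g$, and $\gamma^{g_0}=\gamma_X$. Since the action is isometric, $\norm{g\cdot\xi}=\norm{\xi-g^{-1}\cdot0}$. Hence
\begin{equation}\label{eq3.3}
 \mathcal E(g\cdot\xi)=\Psi(b(g))+\Xi(g),
 \qquad
 \Xi(g):=E(\gamma^g)+|\xi-\zeta(g)|^2.
\end{equation}

We claim that $g_0$ is a critical point of $\Xi$ with nonnegative Hessian. Let $X(Z)$ be given by Lemma~\ref{Lem2.2}, and put $g_Z(t)=\exp(tX(Z))\exp(-t\xi)$. Then
\[
 g_Z\cdot\xi=X(Z),\qquad b(g_Z)=\zeta(g_Z)=Z.
\]
The point $X(Z)$ is critical for $\mathcal E$, and $Z$ is critical for $\Psi$. By \eqref{eq3.3}, every $g_Z$ is critical for $\Xi$. The tangent space $U$ of this family at $g_0$ therefore lies in the kernel of the Hessian of $\Xi$. The identity $\zeta(g_Z)=Z$ shows that $\zeta$ is a submersion at $g_0$ and that
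\[
 T_{g_0}\Loop G=U\oplus\ker\mathrm d\zeta.
\]
By the hypothesis on $\gamma_X$, the restriction of $\Xi$ to the submanifold $\{\zeta=Z_0\}$ has a local minimum at $g_0$. Hence the Hessian is nonnegative on $\ker\mathrm d\zeta$, and the claim follows.

The orbit map is a submersion, so the left-hand side of \eqref{eq3.3} has index $2N_G(X)$ at $g_0$. Choose a subspace of this dimension on which its Hessian is negative definite. By the claim, the pullback of the Hessian of $\Psi$ under $\mathrm db$ is negative definite on the same subspace. Thus $N_G(X)\le N_L(\xi)$. The opposite inequality is part of Proposition~\ref{Prop3.2}.
\end{proof}

\subsection{Finiteness and the distance formula}

Let $\norm{\cdot}_1$ denote the trace norm.

\begin{lemma}
\label{Lem3.4}
Let $(\xi,X)$ be balanced, and put $A=\pr X$. Then
\begin{equation}\label{eq3.4}
 \norm{\ad_A|_{\pLie}}_1\le\norm{\ad_{X-A}}_1+4\pi\dim\gLie.
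\end{equation}
\end{lemma}

\begin{proof}
The number of multiples of $2\pi$ in an open interval of length $\omega$ differs from $\omega/2\pi$ by at most one. Since $\xi-A\in\Alc$, summation over the positive $\omega_j$ and over the positive roots of $L$ gives
\[
 4\pi N_G(X)\ge\norm{\ad_X}_1-2\pi\dim\gLie,
 \qquad
 4\pi N_L(\xi)\le\norm{\ad_A|_{\lLie}}_1+2\pi\dim\gLie.
\]
The operator $\ad_A$ preserves $\lLie$ and $\pLie$. Hence
\[
 \norm{\ad_X}_1\ge\norm{\ad_A|_{\lLie}}_1+\norm{\ad_A|_{\pLie}}_1-\norm{\ad_{X-A}}_1.
\]
These three inequalities and \eqref{eq1.4} imply \eqref{eq3.4}.
\end{proof}

\begin{theorem}
\label{Thm3.5}
Let $(G,L)$ satisfy \eqref{eq1.2}, let $\nu\in\pi_1(G)$, and let $\mathcal B_\nu$ be the set of balanced pairs of class $\nu$. Then
\begin{equation}\label{eq3.5}
 f_\nu(Z)=\max_{(\xi,X)\in\mathcal B_\nu}\bigl(|X|^2-|\xi-Z|^2\bigr)
 \qquad(Z\in\overline\Alc),
\end{equation}
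and finitely many pairs suffice on each bounded set. For a geodesic pair over a point of $\Alc\setminus\mathcal N$, minimality of $\gamma_X$ in its class, local minimality in $H^1$, and \eqref{eq1.4} are equivalent.
\end{theorem}

\begin{proof}
The equivalence follows from Propositions~\ref{Prop3.2} and \ref{Prop3.3}, since nearby curves have the same class.

Fix $R>0$ and put $\Alc_R=\{Z\in\Alc:|Z|<R\}$. Let $(\xi,X)\in\mathcal B_\nu$ lie over $Z_0\in\Alc_R$, and put $A=\pr X$. Proposition~\ref{Prop3.2} gives $|X-A|^2=f_\nu(Z_0)$, which is bounded on $\Alc_R$. Since $\lLie$ acts faithfully on $\pLie$, the left-hand side of \eqref{eq3.4} is a norm of $A$. Thus $A$, $X$, and $\xi=Z_0+A$ are bounded in terms of $R$ and $\nu$. There are finitely many possibilities for $\xi\in\mathcal V$, and for each of them finitely many possibilities for $|X|$.

These pairs therefore define finitely many functions $|X|^2-|\xi-Z|^2$. Let $\widetilde f$ be their maximum. By \eqref{eq3.2}, $\widetilde f\le f_\nu$ on $\overline\Alc$. For $Z\in\Alc_R\setminus\mathcal N$, choose a minimizer of class $\nu$. It comes from a geodesic pair over $Z$ by Lemma~\ref{Lem2.1}, and this pair is balanced by Proposition~\ref{Prop3.3}. Hence $\widetilde f(Z)=f_\nu(Z)$. Both functions are continuous, so they agree on the closure of $\Alc_R$. By \eqref{eq3.2}, the other pairs in $\mathcal B_\nu$ do not increase the maximum. Since $R$ is arbitrary, \eqref{eq3.5} follows.
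\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm1.1} and \ref{Thm1.2}]
If $G$ is simply connected, there is only one class in \eqref{eq2.1}. The statements then follow from Lemma~\ref{Lem2.1}, Proposition~\ref{Prop3.2}, and Theorem~\ref{Thm3.5}. For the last assertion of Theorem~\ref{Thm1.1}, observe that $|Z|^2-|\xi-Z|^2$ is affine in $Z$.
\end{proof}

\begin{remark}
\label{Rem3.6}
Given any upper bound for $f_\nu$ on $\Alc_R$, estimate \eqref{eq3.4} produces an explicit finite list of points $\xi$ and orbits in $M_\xi$ that satisfy \eqref{eq1.4}. It remains to test whether the projection of each orbit meets $\xi-\Alc$. This is a finite-dimensional moment polytope problem of the kind solved in \cite{BerensteinSjamaar2000}. The same bounds show that, at every $Z\in\overline\Alc$, a minimizer is obtained as a limit of geodesics of balanced pairs.
\end{remark}

\section{Grassmannians and other explicit formulas}
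\label{Sec4}

We prove Theorem~\ref{Thm1.3} first over $\C$ and then over $\R$ and $\HH$. The last two subsections return to the general formula.

Let $F_0$ be the inclusion of $\F^m$ into $\F^m\oplus\F^q$. The horizontal lift of a loop of $m$-planes based at $\F^m$ is a curve of $(m+q)\times m$ matrices with
\[
 F^*F=I_m,\qquad F^*\dot F=0,\qquad F(0)=F_0,\qquad F(1)=F_0\Gamma.
\]
Here $\Gamma$ is the holonomy, the loop is $P=FF^*$, and its speed is $\|\dot F\|_{\mathrm{HS}}$. The number $\ell_q(\Gamma)$ depends only on the conjugacy class of $\Gamma$.

Let $\F=\C$. To a Hermitian matrix $H$ associate the curve
\begin{equation}\label{eq4.1}
 F_H(t)=e^{-2\pi itH}F_0\,e^{2\pi itA},
 \qquad
 H=\begin{pmatrix}A&V\\V^*&B\end{pmatrix}.
\end{equation}
Differentiation shows that $F_H$ is horizontal and has speed $2\pi\norm V_{\mathrm{HS}}$. The normal geodesics from $F_0$ are the curves $F_H$ with $B=0$ \cite{Montgomery1990,TanimuraNakaharaHayashi2005}. The horizontal distribution has step two, because the upper left blocks of commutators of off-diagonal skew-Hermitian matrices span $\mathfrak u(m)$. Hence $\ell_q(\Gamma)$ is attained by one of these geodesics, and it is continuous in $\Gamma$.

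For a finite multiset $S=\{\tau_1\le\cdots\le\tau_r\}\subset[0,1)$, put
\[
 Q(S)=\sum_{i\le j}\tau_i(1-\tau_j).
\]
Adding zeros to $S$ does not change $Q(S)$. The \emph{cyclic partition} of $S$ into $q$ parts places $\tau_i$ and $\tau_j$ in the same part when $i\equiv j\pmod q$. Parts may be empty. Let $S(\Gamma)$ be the multiset of the numbers $\theta_j/2\pi$. The right-hand side of \eqref{eq1.6} is $4\pi^2\sum_cQ(S_c)$, where $S_1,\ldots,S_q$ is the cyclic partition of $S(\Gamma)$.

\subsection{The lower bound}

We use one identity and one combinatorial inequality. The identity is a form of Kerov's formula for the area of a Young diagram in terms of interlacing sequences \cite{Kerov1993}.

\begin{lemma}
\label{Lem4.1}
Let $n_0\le a_1\le n_1\le\cdots\le a_r\le n_r$, and put $b=\sum_jn_j-\sum_ja_j$. Then
\begin{equation}\label{eq4.2}
 \sum_{j=0}^rn_j^2-\sum_{j=1}^ra_j^2-b^2
 =2\sum_{1\le i\le j\le r}(a_i-n_{i-1})(n_j-a_j).
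\end{equation}
If the $n_j$ are integers and $S$ is the multiset of fractional parts of the $a_j$, then this number is at least $2Q(S)$.
\end{lemma}

\begin{proof}
Neither side changes under a common translation of all $n_j$ and $a_j$, so assume $n_0=0$. Put $x_j=a_j-n_{j-1}$ and $y_j=n_j-a_j$. Then $b=\sum_jy_j$ and $a_j=\sum_{i\le j}x_i+\sum_{i<j}y_i$. Therefore
\[
 \sum_{j=1}^r(n_j^2-a_j^2)=\sum_{j=1}^ry_j(2a_j+y_j)=2\sum_{i\le j}x_iy_j+b^2,
\]
which is \eqref{eq4.2}.

Let the $n_j$ be integers, and let $\sigma_j$ be the fractional part of $a_j$. If $\sigma_j\ne0$, then $x_j\ge\sigma_j$ and $y_j\ge1-\sigma_j$. Hence
\[
 x_iy_j\ge\min(\sigma_i,\sigma_j)\bigl(1-\max(\sigma_i,\sigma_j)\bigr).
\]
This also holds if $\sigma_i$ or $\sigma_j$ is zero. The sum of the right-hand sides over $i\le j$ is $Q(S)$.
\end{proof}

\begin{lemma}
\label{Lem4.2}
Among all partitions of a finite multiset $S\subset[0,1)$ into $q$ parts $S_1,\ldots,S_q$, the cyclic partition minimizes $\sum_cQ(S_c)$.
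\end{lemma}

\begin{proof}
For $\tau\le\tau'$, the product $\tau(1-\tau')$ is the area of the set of $(s,t)\in(0,1)^2$ with $s<\tau$ and $\tau'<t$. Let $n_c(s,t)$ be the number of elements of $S_c$ in the interval $(s,t)$. Then
\[
 \sum_{c=1}^qQ(S_c)=\iint_{0<s<t<1}\ \sum_{c=1}^q\binom{n_c(s,t)+1}{2}\,\mathrm ds\,\mathrm dt.
\]
The sum $\sum_cn_c(s,t)$ is independent of the partition. By convexity, the integrand is smallest when any two of the numbers $n_c(s,t)$ differ by at most one. The cyclic partition has this property for every interval, because the elements of $S$ in an interval have consecutive indices.
\end{proof}

\begin{proposition}
\label{Prop4.3}
For $\F=\C$, the number $\ell_q(\Gamma)^2$ is at least the right-hand side of \eqref{eq1.6}.
\end{proposition}

\begin{proof}
Choose a minimizer $F_H$ with $B=0$. Since the loop is closed, the unitary matrix $e^{-2\pi iH}$ preserves $\C^m$ and $\C^q$. Each of its eigenspaces is therefore the sum of a subspace of $\C^m$ and a subspace of $\C^q$, and is invariant under $H$. The matrices $A$, $V$, and $\Gamma$ split accordingly.

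Consider the eigenspace with eigenvalue $e^{-2\pi i\phi}$, and let $m'$ and $q'$ be the dimensions of its two summands. On this eigenspace write
\[
 H-\phi I=\begin{pmatrix}A'&V'\\V'^*&-\phi I_{q'}\end{pmatrix}.
\]
This matrix has integer eigenvalues $n_1\le\cdots\le n_{m'+q'}$, and the corresponding part of $\Gamma$ is $e^{2\pi iA'}$. If $q'=0$, this part of $\Gamma$ is the identity.

Suppose that $q'\ge1$, and let $a_1\le\cdots\le a_{m'}$ be the eigenvalues of $A'$. Cauchy's interlacing theorem \cite[Section~III.1]{Bhatia1997} gives $n_j\le a_j\le n_{j+q'}$. For each $c\in\{1,\ldots,q'\}$, we obtain a chain
\[
 n_c\le a_c\le n_{c+q'}\le a_{c+q'}\le n_{c+2q'}\le\cdots
\]
of the type considered in Lemma~\ref{Lem4.1}. Let $b_c$ and $S_c$ be the number and the multiset associated with it there. Comparison of traces gives $\sum_cb_c=-q'\phi$, and hence $\sum_cb_c^2\ge q'\phi^2$. Taking the trace of $(H-\phi I)^2$, we find
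\[
 2\norm{V'}_{\mathrm{HS}}^2
 =\sum_jn_j^2-\sum_ja_j^2-q'\phi^2
 \ge\sum_jn_j^2-\sum_ja_j^2-\sum_cb_c^2
 \ge2\sum_{c=1}^{q'}Q(S_c).
\]

The dimensions $q'$ add up to $q$. Summation over the eigenspaces therefore gives $\norm V_{\mathrm{HS}}^2\ge\sum_{c=1}^qQ(S_c)$ for some partition of $S(\Gamma)$ into $q$ parts. Here the zeros coming from eigenspaces with $q'=0$ are placed arbitrarily. Since $\ell_q(\Gamma)=2\pi\norm V_{\mathrm{HS}}$, Lemma~\ref{Lem4.2} completes the proof.
\end{proof}

\subsection{Minimizing loops}

Each part of the cyclic partition is realized with one auxiliary dimension. Let $S=\{\tau_1\le\cdots\le\tau_r\}\subset(0,1)$. Put
\begin{equation}\label{eq4.3}
 a_j=j-1+\tau_j,
 \qquad
 v_j=\left(-\frac{\prod_{n=0}^r(a_j-n)}{\prod_{i\ne j}(a_j-a_i)}\right)^{1/2},
 \qquad
 b=\sum_{j=1}^r(1-\tau_j).
\end{equation}
The radicand is positive because $j-1<a_j<j$. Define
\[
 H_S=\begin{pmatrix}\diag(a_1,\ldots,a_r)&v\\v^{\mathsf T}&b\end{pmatrix},
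\]
and write $\overline S=\{1-\tau:\tau\in S\}$. Note that $Q(\overline S)=Q(S)$.

\begin{proposition}
\label{Prop4.4}
The curve $F_{H_S}$ projects to a loop of $r$-planes in $\C^{r+1}$ with holonomy $\diag(e^{2\pi i\tau_j})$ and constant squared speed $4\pi^2Q(S)$. If $\overline S=S$, this loop is the complexification of a loop of $r$-planes in a Euclidean space of dimension $r+1$.
\end{proposition}

\begin{proof}
The numbers in \eqref{eq4.3} are the coefficients of the partial fraction expansion
\[
 \frac{\prod_{n=0}^r(x-n)}{\prod_{j=1}^r(x-a_j)}=x-b-\sum_{j=1}^r\frac{v_j^2}{x-a_j}.
\]
By the Schur complement formula, $\det(xI-H_S)=\prod_{n=0}^r(x-n)$. Hence $e^{-2\pi iH_S}=I$, and \eqref{eq4.1} gives the stated holonomy. Taking the trace of $H_S^2$ and using \eqref{eq4.2} with $n_j=j$, we obtain $|v|^2=Q(S)$.

If $\overline S=S$, then $a_{r+1-j}=r-a_j$, $v_{r+1-j}=v_j$, and $b=r/2$. Let $C$ be the antiunitary involution of $\C^{r+1}$ given on the standard basis by $Ce_j=e_{r+1-j}$ for $j\le r$ and $Ce_{r+1}=-e_{r+1}$. It preserves $\C^r$ and anticommutes with $H_S-\frac r2I$. It therefore commutes with $i(H_S-\frac r2I)$, and its restriction to $\C^r$ commutes with the upper left block of this matrix. The curve \eqref{eq4.1} does not change when a scalar is subtracted from $H$. Thus $F_{H_S}(t)$ intertwines the two actions of $C$, and its restriction to the fixed vectors of $C$ is the required real curve.
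\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.3}]
Let $\tau_1\le\cdots\le\tau_k$ be the nonzero elements of $S(\Gamma)$. Removing the zeros shifts all indices by the same amount, so it does not affect the sum in \eqref{eq1.6}. In each of the groups $\U(m)$, $\mathrm O(m)$, and $\mathrm{Sp}(m)$, a conjugacy class is determined by the complex eigenvalues. For the upper bounds it is therefore enough to construct a loop with the correct phases. Squared speeds add under direct sums, and the plane is kept fixed in the directions belonging to the eigenvalue $1$.

Let $\F=\C$, and let $S_1,\ldots,S_q$ be the cyclic partition of $\{\tau_1,\ldots,\tau_k\}$. The direct sum of the loops of Proposition~\ref{Prop4.4} has codimension $q$ and squared length $4\pi^2\sum_cQ(S_c)$. Together with Proposition~\ref{Prop4.3}, this proves \eqref{eq1.6}.

Let $\F=\R$. Complexification preserves length and holonomy, so the lower bound follows from the complex case. We have $\tau_{k+1-j}=1-\tau_j$. Hence $\overline{S_c}=S_{k+1-c}$, where the indices are taken modulo $q$. If $c$ is fixed by $c\mapsto k+1-c$, use the real loop of Proposition~\ref{Prop4.4}. If $c$ is not fixed, regard the complex loop for $S_c$ as a real loop of twice the dimension. It has real codimension two, phases $2\pi(S_c\cup\overline{S_c})$, and squared speed $4\pi^2(Q(S_c)+Q(\overline{S_c}))$. The direct sum over the orbits of the involution has codimension $q$ and attains \eqref{eq1.6}.

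Let $\F=\HH$. A quaternionic loop is a loop of $2m$-planes in $\C^{2m+2q}$ with twice the squared length. This gives the lower bound. Form the cyclic partition of the nonzero phases into $2q$ parts. Now $k$ is even, so the involution $c\mapsto k+1-c$ has no fixed point modulo $2q$. Choose one part $S_c$ from each of its $q$ orbits, and regard the complex matrices $F_{H_{S_c}}(t)$ as quaternionic matrices. The resulting loop has quaternionic codimension one, complex phases $2\pi(S_c\cup\overline{S_c})$, and squared speed $2\pi^2(Q(S_c)+Q(\overline{S_c}))$. The direct sum attains the lower bound.
\end{proof}

\begin{corollary}
\label{Cor4.5}
Let $\Gamma\in\U(m)$ and $q\ge1$.
\begin{enumerate}
\item The bound \eqref{eq1.1} is attained if and only if $\rank(\Gamma-I_m)\le q$.
\item One has $\ell_q(\Gamma)^2\le\pi^2\sum_{j=1}^m\lceil j/q\rceil$, with equality exactly for $\Gamma=-I_m$.
\item The least length of a loop whose holonomy is a scalar multiple of $\Gamma$ is $\min_j\ell_q(e^{-i\theta_j}\Gamma)$.
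\end{enumerate}
Moreover, \eqref{eq1.7} holds on $S^m$.
\end{corollary}

\begin{proof}
A term with $i<j$ in \eqref{eq1.6} is positive exactly when $\theta_i\ne0$. Such a term occurs exactly when more than $q$ phases are nonzero. This proves the first assertion. For the second, there are $\lceil j/q\rceil$ terms with a given $j$, and each is at most $\theta_j(2\pi-\theta_j)\le\pi^2$. For the third, the continuous periodic function $\phi\mapsto\ell_q(e^{-i\phi}\Gamma)^2$ is a concave quadratic polynomial between consecutive phases of $\Gamma$.

The map $x\mapsto x^\perp$ is a Riemannian double covering of the Grassmannian of hyperplanes in $\R^{m+1}$. It pulls the tautological bundle back to $TS^m$ with its Levi-Civita connection. A loop has a closed lift exactly when $\det\Gamma=1$. The nonzero phases are the numbers $\vartheta_j$ and $2\pi-\vartheta_j$ with $\vartheta_j\ne0$. For $q=1$, the sum in \eqref{eq1.6} becomes
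\[
 2\sum_{i\le j}\vartheta_j(2\pi-\vartheta_i)+\Bigl(\sum_j\vartheta_j\Bigr)^2
 =\sum_j\vartheta_j(4\pi j-\vartheta_j).\qedhere
\]
\end{proof}

The third assertion extends to every codimension the projective bound of \cite{SonnerbornProjective}.

\begin{remark}
For $q=1$, the complex problem is that of the pair $(\SU(m+1),S(\U(m)\times\U(1)))$. Suppose that the phases are distinct and nonzero. The loop of Proposition~\ref{Prop4.4} corresponds to $X=-2\pi i(H_S-\frac m2I)$, and the first $m$ diagonal entries of $Z$ and $\xi$ are $i\theta_j$ and $2\pi i(\frac m2+1-j)$. For the alcove containing $Z$,
\[
 N_G(X)=\sum_{0\le i<j\le m}(j-i-1)=\binom{m+1}{3}=\sum_{1\le i<j\le m}(j-i)=N_L(\xi).
\]
Thus Theorem~\ref{Thm1.2} gives a second proof that this loop is minimizing.
\end{remark}

\subsection{Tori and full flag manifolds}

If $L$ is a torus, there are no walls and $\Alc=\tLie$. Formula \eqref{eq1.5} then becomes a statement about a lattice.

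\begin{proposition}
\label{Prop4.7}
Let $G$ be simply connected and let $L$ be a torus. Choose a maximal torus of $G$ containing $L$, and let $\Lambda$ be the kernel of its exponential map. Then
\begin{equation}\label{eq4.4}
 d_{\sr}(e,\exp Z)^2=\max_{\xi\in\tLie}\bigl(\dist(\xi,\Lambda)^2-|\xi-Z|^2\bigr)
 \qquad(Z\in\tLie).
\end{equation}
For the diagonal torus of $\SU(N)$, with $\ip XY=-\Tr(XY)$, this gives
\begin{equation}\label{eq4.5}
 d_{\sr}\bigl(e,\diag(e^{i\theta_1},\ldots,e^{i\theta_N})\bigr)^2=\sum_{j=1}^N\theta_j(2\pi-\theta_j),
 \qquad 0\le\theta_j<2\pi.
\end{equation}
\end{proposition}

\begin{proof}
The number $\dist(\xi,\Lambda)$ is the Riemannian distance from $e$ to $\exp\xi$. Its square is the minimum of $\mathcal E$ on $\Orb_G(\xi)$. By \eqref{eq2.2} with $b=\xi$, each term on the right of \eqref{eq4.4} is at most $d_{\sr}(e,\exp Z)^2$. A balanced pair has $N_G(X)=0$. Since $\Orb_G(\xi)$ is connected, Lemma~\ref{Lem2.3}, applied with $\Sigma$ a point, gives $|X|=\dist(\xi,\Lambda)$. Thus \eqref{eq4.4} follows from \eqref{eq1.5}.

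For \eqref{eq4.5}, choose integers $k_j$ such that $Z=i\diag(\theta_j-2\pi k_j)$ has trace zero. The vector $(\theta_j/2\pi)$ lies in the unit cube and has an integer sum. It is therefore a convex combination of vertices of the cube with the same sum. This writes $Z=\sum_\lambda w_\lambda\lambda$ as a convex combination of points of $\Lambda$, with
\[
 \sum_\lambda w_\lambda|\lambda-Z|^2=\sum_j\theta_j(2\pi-\theta_j).
\]
For every $\xi$, we have $\dist(\xi,\Lambda)^2\le\sum_\lambda w_\lambda|\xi-\lambda|^2=|\xi-Z|^2+\sum_\lambda w_\lambda|\lambda-Z|^2$. This is the upper bound. For the lower bound, let $\xi$ be the traceless part of $Y=i\diag(\pi-2\pi k_j)$. For every $\lambda\in\Lambda$,
\[
 |\xi-\lambda|^2-|\xi-Z|^2=|Y-\lambda|^2-|Y-Z|^2\ge\sum_j\bigl(\pi^2-(\pi-\theta_j)^2\bigr).\qedhere
\]
\end{proof}

The linearization of \eqref{eq4.5} at the identity is the $\ell^1$ formula for the full diagonal torus in \cite[Proposition~4.7]{BauerHanYang2026b}.

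\subsection{Consequences for the tangent group and the heat kernel}

Let $\mathfrak F_{G,L}(Z)$ be the squared distance from the identity to the vertical point $Z\in\lLie$ in the nilpotent tangent group. By \cite[Theorem~1.1]{BauerHanYang2026b},
\begin{equation}\label{eq4.6}
 \mathfrak F_{G,L}(Z)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}d_{\sr}(e,\exp(\varepsilon Z))^2.
\end{equation}

\begin{corollary}
\label{Cor4.8}
Let $\tLie_+$ be the closed Weyl chamber containing $\Alc$. There is a finite set $\mathcal V_0\subset\mathcal V$ such that
\[
 \mathfrak F_{G,L}(Z)=2\max_{\xi\in\mathcal V_0}\ip{\xi}{Z}\qquad(Z\in\tLie_+).
\]
\end{corollary}

\begin{proof}
Short loops in $G$ are contractible, so near $0$ the minimum in \eqref{eq2.1} is attained in the trivial class. Choose finitely many balanced pairs of this class that suffice in \eqref{eq3.5} near $0$. Evaluation at $0$ shows that the maximum of $|X|^2-|\xi|^2$ over these pairs is zero. Let $\mathcal V_0$ consist of the points $\xi$ of the pairs attaining it. For $Z\in\tLie_+$ and small $\varepsilon>0$, the point $\varepsilon Z$ lies in $\overline\Alc$, and only these pairs contribute to the maximum. The result follows from \eqref{eq4.6}.
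\end{proof}

In particular, the minimum over Hermitian matrices in \cite[Theorem~1.3]{BauerHanYang2026b} is a convex piecewise linear function of the ordered eigenvalues of the diagonal blocks.

Finally, let $p_t$ be the heat kernel of the sub-Laplacian $\sum_j\widetilde X_j^{\,2}$, formed with the left-invariant fields of an orthonormal basis of $\pLie$. L\'eandre's theorem \cite{Leandre1987Upper,Leandre1987Lower} states that $-4t\log p_t(g)\to d_{\sr}(e,g)^2$ as $t\downarrow0$. With \eqref{eq2.1} and \eqref{eq3.5}, it gives the following.

\begin{corollary}
\label{Cor4.9}
For every pair satisfying \eqref{eq1.2} and every $Z\in\overline\Alc$,
\[
 -\lim_{t\downarrow0}4t\log p_t(\exp Z)
 =\min_{\nu\in\pi_1(G)}\ \max_{(\xi,X)\in\mathcal B_\nu}\bigl(|X|^2-|\xi-Z|^2\bigr).
\]
\end{corollary}

\end{document}
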